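\documentclass[11pt,leqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Hone}{\mathcal{H}^{1}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Pf}{\mathcal{P}_f}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ef}{\mathcal{E}_f}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Anisotropic liquid drops via parallel chords]{Anisotropic liquid drops via parallel chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

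\begin{abstract}
Choksi, Neumayer, and Topaloglu showed that the Wulff shape of a smooth elliptic surface tension is critical for the anisotropic liquid drop energy only if it is a ball, and that only balls can be minimizers of small mass and remain critical after a dilation. We give a short proof, valid for all Riesz exponents and all masses. It rests on Fubini's theorem, applied to the forces between parallel chords, and uses no moving planes, symmetrization flow, or regularity theory. Chords also give an elementary proof, with an explicit mass threshold, of the contrasting theorem that small squares are minimizers for the $\ell^1$ surface tension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Gamow's liquid drop model \cite{Gamow}, the shape of a nucleus results from a competition between surface tension and electrostatic repulsion. Balls are critical at every mass, and at small mass they are the only minimizers \cite{KM,FFMMM}. Choksi, Neumayer, and Topaloglu \cite{CNT} asked what survives of this picture when the surface tension depends on direction. For $n\geq2$ and $\alpha\in(0,n)$ they introduced the problem
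\begin{equation}\label{eqn:drop}
\inf\Big\{\Ef(E):=\Pf(E)+\V(E)\ \big\vert\ E\subset\R^n,\ |E|=m\Big\},
\end{equation}
where
\[
\Pf(E):=\int_{\pa^*E}f(\nu_E)\,d\Hn,\qquad \V(E):=\int_E\!\int_E\frac{dx\,dy}{|x-y|^\alpha}.
\]
Here $\pa^*E$ is the reduced boundary and $\nu_E$ the outer unit normal. The \emph{surface tension} $f$ is convex, positively one-homogeneous, and positive away from the origin. It is the support function of its \emph{Wulff shape}
\[
K:=\big\{x\in\R^n\ \big\vert\ x\cdot\nu<f(\nu)\text{ for all }\nu\in\Sph\big\},
\]
whose dilations minimize $\Pf$ at fixed volume.

According to \cite{CNT}, whether the Wulff shape also solves \eqref{eqn:drop} depends on the regularity of $f$. The purpose of this article is to prove this by elementary means.

\subsection{The main results}

A surface tension is \emph{smooth elliptic} if $f\in C^\infty(\R^n\setminus\{0\})$ and $\nabla^2f(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\in\Sph$. We call $f$ \emph{Euclidean} if $K$ is a ball, that is, if $f(\nu)=a|\nu|+\xi\cdot\nu$ with $|\xi|<a$. In that case $\Pf$ is $a$ times the usual perimeter. The phrase ``$f$ is the Euclidean norm'' in \cite[Theorem 1.1]{CNT} has to be read in this sense, since balls are critical for all such $f$.

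\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\alpha\in(0,n)$, and let $f$ be a smooth elliptic surface tension.
\begin{itemize}
\item[(i)] For every $m>0$, the Wulff shape of mass $m$ is a critical point of \eqref{eqn:drop} if and only if $f$ is Euclidean.
\item[(ii)] Let $E$ be a minimizer, or just a critical point, of \eqref{eqn:drop} for some mass. If a dilation $rE$ with $r>0$, $r\neq1$, is a critical point for its own mass, then $E$ is a ball and $f$ is Euclidean.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{CNT}, where (i) is proved for $\alpha<n-\frac13$, and (ii) for minimizers of small mass and $\alpha<n-(\sqrt2-1)$. We also reprove the contrasting crystalline result \cite[Theorem 1.2]{CNT}, with an explicit threshold.

\begin{theorem}\label{thm:square}
Let $n=2$, $\alpha\in(0,2)$, and $f(\nu)=\frac12(|\nu_1|+|\nu_2|)$, so that $K=(-\frac12,\frac12)^2$. Set $M:=1+2\pi/(2-\alpha)$. If $m^{(3-\alpha)/2}<1/(5M)$, then the minimizers of \eqref{eqn:drop} are exactly the translates of $\sqrt m\,K$.
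\end{theorem}

As in \cite{CNT}, Theorem~\ref{thm:main} is deduced from a characterization of balls by the Riesz potential
\[
v_E(x):=\int_E\frac{dy}{|x-y|^\alpha}.
\]
We prove this characterization directly in the class where \eqref{eqn:drop} is posed.

\begin{theorem}\label{thm:riesz}
Let $n\geq2$ and $\alpha\in(0,n)$, and let $E\subset\R^n$ be a set of finite perimeter with $0<|E|<\infty$. If $v_E$ is constant $\Hn$-a.e.\ on $\pa^*E$, then $E$ is a ball, up to a null set.
\end{theorem}

The idea is mechanical. Cut $E$ into vertical chords. The potential has the same value at both ends of a chord, so no chord feels a net vertical force. However, any two chords push each other apart, the one with the higher midpoint being pushed upward. Since action equals reaction, equilibrium is possible only if all midpoints have the same height. Thus $E$ has a plane of symmetry in every direction.

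\subsection{Earlier proofs}

For regular domains, Theorem~\ref{thm:riesz} was proved with moving planes by Fraenkel \cite{Fraenkel} in the Newtonian case, by Reichel \cite{Reichel} and Lu and Zhu \cite{LuZhu} for further exponents below $n-1$, and in \cite[Theorem 1.3]{CNT} for $\alpha<n-\frac13$. Bucur and Fragal\`a \cite{BF} developed a moving planes method for measurable sets that covers $\alpha<n-1$, under a nondegeneracy condition.

The work closest to ours is that of G\'omez-Serrano, Park, Shi, and Yao \cite[Theorem C]{GPSY}, who completed the range $\alpha<n$ for bounded Lipschitz domains. They deform the domain by Brock's continuous Steiner symmetrization \cite{Brock} and obtain a contradiction from two estimates on finite differences of the energy. As noted in \cite[Remark 1.4]{CNT}, this removes the restrictions on $\alpha$ from \cite[Theorem 1.1]{CNT}, and it gives the simplest earlier proof of that theorem that we know. For part (ii), that proof also uses the regularity theory for quasi-minimizers, which is where the mass has to be small, and the anisotropic Alexandrov theorem \cite{HLMG}.

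Here the deformation and both estimates are replaced by the single identity \eqref{eqn:identity}. This identity holds for sets of finite perimeter, so no regularity theory is needed. The Alexandrov theorem is replaced by the fact that a one-homogeneous harmonic function is linear.

\begin{remark}[\emph{Borrowed ideas}]
The reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:riesz}, including the scaling argument, is from \cite{CNT}. The sign of the force between two segments is the basic observation in the work of Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY} on interaction energies under continuous Steiner symmetrization, and \cite{GPSY} brought that method to the present problem. Formally, \eqref{eqn:identity} is the first variation of $\V$ when each chord slides at a speed determined by its midpoint, so our proof descends from theirs. Our point is that the identity can be checked directly, and that the motion never has to be constructed. For related variational arguments with chords and local curvatures, see Li, Yan, and Yao \cite{LYY} and Ghomi \cite{Ghomi}.
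\end{remark}

\begin{remark}[\emph{The crystalline case}]
The proof of Theorem~\ref{thm:square} in \cite{CNT} uses the existence of minimizers and the theorem of Figalli and Maggi \cite{FM} that planar crystalline quasi-minimizers are polygons. Bonacini, Cristoferi, and Topaloglu \cite{BCT} extended the result to a class of symmetric polytopes. We keep the idea of comparing with a rectangle, but we find the rectangle by hand, for an arbitrary competitor. The resulting estimate \eqref{eqn:rectangle} is an elementary relative of the stability theorem of Figalli and Zhang \cite{FZ}. See also Kloeckner \cite{Kloeckner}, who uses the circumscribed rectangle.
\end{remark}

\noindent{\bf Outline of the article.}

\smallskip
\noindent -- Section~\ref{sec:prelim} recalls textbook facts on first variations and slicing.

\smallskip
\noindent -- Section~\ref{sec:smooth} contains the proofs of Theorems~\ref{thm:riesz} and \ref{thm:main}.

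\smallskip
\noindent -- Section~\ref{sec:crystal}, which is independent of Section~\ref{sec:smooth}, contains the proof of Theorem~\ref{thm:square}.

\smallskip
\noindent -- An appendix verifies the standard first variation formulas.

\smallskip
The remaining results of \cite{CNT}, on existence and on anisotropic repulsions, are neither used nor discussed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ has finite perimeter and $0<|E|<\infty$, and sets that differ by a null set are identified.

\subsection{The Riesz potential}\label{subsec:potential}

The function $v_E$ is positive and continuous, and it tends to zero at infinity. Indeed, $|x|^{-\alpha}\in L^p+L^q$ for $1<p<n/\alpha<q<\infty$, and the convolution of functions in dual Lebesgue spaces with finite exponents is continuous and vanishes at infinity. In particular, $v_E$ attains its maximum.

\subsection{Critical points}\label{subsec:critical}

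For $X\in C^1_c(\R^n;\R^n)$ and a functional $\mathcal G$, let $\delta\mathcal G(E)[X]$ be the derivative of $\mathcal G\big((\id+tX)(E)\big)$ at $t=0$. We call $X$ \emph{admissible} for $E$ if $\int_{\pa^*E}X\cdot\nu_E\,d\Hn=0$, and we call $E$ \emph{critical for} $\mathcal G$ if $\delta\mathcal G(E)[X]=0$ for all admissible $X$. As in \cite{CNT}, a critical point of \eqref{eqn:drop} is a set that is critical for $\Ef$.

Let $f$ be smooth elliptic. Then $\delta\Pf(E)$ and $\delta\V(E)$ exist, minimizers of \eqref{eqn:drop} are critical points, and
\begin{align}
\delta\V(E)[X]&=2\int_{\pa^*E}v_E\,X\cdot\nu_E\,d\Hn,\label{eqn:dV}\\
\delta\Pf(E)[X]&=\int_{\pa E}H^f_E\,X\cdot\nu_E\,d\Hn\qquad\text{if $E$ is bounded and smooth},\label{eqn:dP}
\end{align}
where $H_E^f:=\Div^{\pa E}(\nabla f\circ\nu_E)$; see Appendix~\ref{app}. By the Lagrange multiplier rule, $E$ is critical for $\V$ exactly when $v_E$ is constant $\Hn$-a.e.\ on $\pa^*E$. Likewise, a bounded smooth $E$ is critical for $\Pf$ exactly when $H^f_E$ is constant.

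We need $H^f_E$ only for Wulff shapes and balls. The gradient of the support function inverts the Gauss map, so $\nabla f(\nu_K(x))=x$ on the smooth hypersurface $\pa K$. Also, $\nabla^2f(\nu)\nu=0$ by homogeneity. These two facts give, respectively,
\begin{equation}\label{eqn:curvatures}
H^f_{rK}=\frac{n-1}{r}\qquad\text{and}\qquad H^f_{B}=\frac{\Delta f(\nu_B)}{r}\quad\text{for a ball $B$ of radius $r$}.
\end{equation}

\subsection{Chords}\label{subsec:chords}

Fix a direction, call it vertical, and write $x=(z,t)\in\R^{n-1}\times\R$. We use the slicing theorem for sets of finite perimeter; see \cite[Section 3.11]{AFP} or \cite[Theorems F and G]{CCF}. It states that for a.e.\ $z$ the section $E_z=\{t\mid(z,t)\in E\}$ is, up to a null set, a union of $N(z)<\infty$ bounded open intervals with disjoint closures, that their endpoints correspond to points of $\pa^*E$, and that
\begin{equation}\label{eqn:slicing}
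\int_{\R^{n-1}}N(z)\,dz=\frac12\int_{\pa^*E}|\nu_E\cdot e_n|\,d\Hn.
\end{equation}
The corresponding segments $I_1(z),\dots,I_{N(z)}(z)\subset\R^n$, numbered from below, are the vertical \emph{chords} of $E$. Their endpoints are measurable in $z$, because the number of endpoints below height $t$ is the variation of $\chi_{E_z}$ on $(-\infty,t)$. We integrate over chords by setting
\[
\int g(I)\,dI:=\int_{\R^{n-1}}\sum_{j=1}^{N(z)}g\big(I_j(z)\big)\,dz.
\]
The measure $dI$ is nonzero, and its total mass is the finite number \eqref{eqn:slicing}. By Fubini's theorem,
\begin{equation}\label{eqn:fubini}
\int_E\varphi\,dx=\int\Big(\int_I\varphi\,d\Hone\Big)\,dI\qquad\text{for measurable }\varphi\geq0.
\end{equation}
The chords on a given line form a null family. So do the chords with an endpoint in a given $\Hn$-null set, since such a set projects to a null set in $\R^{n-1}$.

\section{Smooth elliptic surface tensions: proofs of Theorems~\ref{thm:main} and \ref{thm:riesz}}\label{sec:smooth}

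We begin with the characterization of balls.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
For a vertical segment $J$, let $J^-$ and $J^+$ be its lower and upper endpoints, let $h(J)$ be the height of its midpoint, and let
\[
v_J(x):=\int_J|x-y|^{-\alpha}\,d\Hone(y).
\]

\smallskip
\noindent{\it Step 1: The force between two segments.}
Let $J$ have length $2\ell$, and let the vertical line over $z$ be at distance $d>0$ from $J$. With $g(\tau):=(d^2+\tau^2)^{-\alpha/2}$ we have
\[
v_J\big(z,h(J)+s\big)=\int_{s-\ell}^{s+\ell}g(\tau)\,d\tau.
\]
This is even in $s$, and its derivative $g(s+\ell)-g(s-\ell)$ is negative for $s>0$. Hence
\begin{equation}\label{eqn:monotone}
v_J(z,t)\text{ is a strictly decreasing function of }|t-h(J)|.
\end{equation}
For vertical segments $I$ and $J$ on different lines, set
\[
F(I,J):=v_J(I^-)-v_J(I^+)=\alpha\int_I\int_J\frac{x_n-y_n}{|x-y|^{\alpha+2}}\,d\Hone(y)\,d\Hone(x).
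\]
Then
\begin{equation}\label{eqn:force}
F(I,J)=-F(J,I),\qquad\text{and}\qquad F(I,J)>0\quad\text{if }h(I)>h(J).
\end{equation}
The first property is read off from the double integral. The second follows from \eqref{eqn:monotone}, since $I^-$ is then closer than $I^+$ to the height $h(J)$.

\medskip
\noindent{\it Step 2: All midpoints have the same height.}
By \eqref{eqn:fubini}, $v_E(x)=\int v_J(x)\,dJ$ for every $x$. By hypothesis, there is a constant $c$ with $v_E(I^-)=v_E(I^+)=c$ for a.e.\ chord $I$. For such $I$,
\[
\int|F(I,J)|\,dJ\leq2c\qquad\text{and}\qquad\int F(I,J)\,dJ=0.
\]
Since $dI$ is finite, $F$ is integrable over pairs of chords. Antisymmetry and Fubini's theorem give
\begin{multline}\label{eqn:identity}
\iint\big(\arctan h(I)-\arctan h(J)\big)\,F(I,J)\,dJ\,dI\\
=2\int\arctan h(I)\,\Big(\int F(I,J)\,dJ\Big)\,dI=0.
\end{multline}
By \eqref{eqn:force}, the integrand on the left is positive when $h(I)\neq h(J)$, and it vanishes otherwise. So there is $\lambda\in\R$ with $h(J)=\lambda$ for a.e.\ chord $J$. Integrating \eqref{eqn:monotone} in $J$, we see that for every $z$ the potential $v_E(z,t)$ is a strictly decreasing function of $|t-\lambda|$.

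\medskip
\noindent{\it Step 3: Conclusion.}
The vertical direction was arbitrary. Thus for each $e\in\Sph$ there is a hyperplane $\Pi_e\perp e$ such that, on every line parallel to $e$, $v_E$ is a strictly decreasing function of the distance to $\Pi_e$. A maximum point $x_0$ of $v_E$ therefore lies on every $\Pi_e$.

If $x\neq y$ and $v_E(x)=v_E(y)$, then $x$ and $y$ are mirror images across $\Pi_e$ for $e=(x-y)/|x-y|$, and so $|x-x_0|=|y-x_0|$. Hence $\{v_E=c\}$ is contained in a sphere centered at $x_0$. The measure $D\chi_E$ is concentrated on this sphere, so $\chi_E$ is a.e.\ constant inside it and a.e.\ constant outside it. As $0<|E|<\infty$, the set $E$ is the enclosed ball.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eqn:curvatures}, $rK$ is critical for $\Pf$. It is therefore critical for $\Ef$ if and only if it is critical for $\V$, that is, if and only if $v_{rK}$ is constant on $\pa(rK)$. This holds when $K$ is a ball, by symmetry, and only then, by Theorem~\ref{thm:riesz}.

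\medskip
(ii) Let $X$ be admissible for $E$. Then $X_r(x):=rX(x/r)$ is admissible for $rE$, and $(\id+tX_r)(rE)=r\,(\id+tX)(E)$. By scaling, the criticality of $E$ and of $rE$ gives
\[
\delta\Pf(E)[X]+\delta\V(E)[X]=0,\qquad r^{n-1}\,\delta\Pf(E)[X]+r^{2n-\alpha}\,\delta\V(E)[X]=0.
\]
Since $r^{n-1}\neq r^{2n-\alpha}$, the set $E$ is critical for $\V$ and for $\Pf$ separately. The first fact and Theorem~\ref{thm:riesz} show that $E$ is a ball. The second fact and \eqref{eqn:curvatures} then show that $\Delta f$ is constant on $\Sph$, say equal to $(n-1)a$.

By homogeneity, $u(x):=f(x)-a|x|$ is harmonic in the connected set $\R^n\setminus\{0\}$. Each $\pa_iu$ is harmonic and zero-homogeneous, so it attains its maximum and is constant. Thus $f(x)=a|x|+\xi\cdot x$ for some $\xi\in\R^n$, and $|\xi|<a$ because $f>0$ on $\Sph$.
\end{proof}

\section{A crystalline surface tension: proof of Theorem~\ref{thm:square}}\label{sec:crystal}

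Now $n=2$ and $K$ is the unit square, so that $\Pf(K)=2$. Every measurable set $G$ with $|G|\leq1$ satisfies
\[
v_G\leq\int_{B_1}|y|^{-\alpha}\,dy+|G|\leq M.
\]
In particular, $\V(K)\leq M$.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $|E|=1$ and write $\Pf(E)=2p$. We will show that $p\geq1$, with equality only if $E$ is a translate of $K$, and that
\begin{equation}\label{eqn:deficit}
\V(K)-\V(E)\leq10M(p-1).
\end{equation}
This suffices, because scaling then gives
\[
\Ef(\sqrt m\,E)-\Ef(\sqrt m\,K)\geq2\sqrt m\,\big(1-5Mm^{(3-\alpha)/2}\big)(p-1).
\]

\smallskip
\noindent{\it Step 1: A rectangle almost contained in $E$.}
Let $a$ and $b$ be the total measures of the families of vertical and horizontal chords of $E$. By \eqref{eqn:slicing}, $a+b=2p$. Let $A$ be the set of abscissae of the vertical chords, and $B$ the set of ordinates of the horizontal chords. Then $|A|\leq a$, $|B|\leq b$, and $E\subset A\times B$ up to a null set. Hence
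\[
1\leq ab\leq p^2.
\]
By \eqref{eqn:fubini}, the horizontal chords have mean length $1/b$, and almost every one of them lies in $A\times\R$ up to an $\Hone$-null set. So $A$ contains, up to a null set, an interval of length $1/b$. In the same way, $B$ contains an interval of length $1/a$. The product $R$ of these two intervals satisfies $|R|\leq1$ and
\begin{equation}\label{eqn:rectangle}
|R\setminus E|\leq|A\times B|-|E|\leq p^2-1.
\end{equation}
If $p=1$, then $a=b=1$, and $E=R$ is a translate of $K$.

\medskip
\noindent{\it Step 2: The energy of the rectangle.}
Changing variables and writing $w=x-y$, we find
\[
\V(R)=(ab)^{\alpha-2}\int_K\!\int_K\big(a^2w_1^2+b^2w_2^2\big)^{-\alpha/2}\,dx\,dy.
\]
The integral does not change when $w_1$ and $w_2$ are exchanged. Averaging its two forms and using the convexity of $s\mapsto s^{-\alpha/2}$, we get
\[
\V(R)\geq(ab)^{\alpha-2}\Big(\frac{a^2+b^2}{2}\Big)^{-\alpha/2}\V(K)\geq p^{-4}\,\V(K).
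\]
In the last step we used $ab\leq p^2$ and $\frac12(a^2+b^2)=2p^2-ab\leq2p^2-1\leq p^4$. Together with \eqref{eqn:rectangle}, this yields
\[
\V(E)\geq\V(E\cap R)\geq\V(R)-2\int_{R\setminus E}v_R\,dx\geq p^{-4}\,\V(K)-2M(p^2-1).
\]
For $p\leq2$ we have $1-p^{-4}\leq4(p-1)$ and $p^2-1\leq3(p-1)$, and \eqref{eqn:deficit} follows. For $p>2$ it follows from $\V(K)\leq M$ alone.
\end{proof}

\appendix

\section{The first variation formulas}\label{app}

For completeness we verify the standard facts quoted in Section~\ref{subsec:critical}. Let $\Phi_t:=\id+tX$, which is a diffeomorphism for small $|t|$.

\medskip
\noindent{\it The surface energy.}
The change of variables formula \cite[Proposition 17.1]{Maggi} gives $\Pf(\Phi_t(E))=\int_{\pa^*E}f\big((\cof\nabla\Phi_t)\,\nu_E\big)\,d\Hn$. Hence, with $\zeta:=\nabla f(\nu_E)$,
\[
\delta\Pf(E)[X]=\int_{\pa^*E}\big(f(\nu_E)\Div X-\nu_E\cdot(\nabla X)\zeta\big)\,d\Hn.
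\]
Let $E$ be bounded and smooth. Fields tangent to $\pa E$ contribute nothing, as their flows preserve $E$. So we may assume that, near $\pa E$, the field $X$ is a function $\psi$ times the gradient of the signed distance. Write $\zeta=f(\nu_E)\nu_E+\zeta_\tau$ with $\zeta_\tau$ tangent. The integrand is then $\psi f(\nu_E)\Div^{\pa E}\nu_E-\nabla\psi\cdot\zeta_\tau$, and an integration by parts on $\pa E$ gives \eqref{eqn:dP}.

\medskip
\noindent{\it The nonlocal energy.}
Let $k_\e(x):=(|x|^2+\e^2)^{-\alpha/2}$ for $\e\geq0$, and set
\[
D_\e:=\int_E\!\int_E\Big[\nabla k_\e(x-y)\cdot\big(X(x)-X(y)\big)+k_\e(x-y)\big(\Div X(x)+\Div X(y)\big)\Big]dx\,dy.
\]
Since $X$ is Lipschitz, the integrand is bounded in absolute value by $C|x-y|^{-\alpha}$, uniformly in $\e$. The same bound allows us to differentiate $\V(\Phi_t(E))$ under the integral sign after changing variables, and we obtain $\delta\V(E)[X]=D_0$. For $\e>0$ the function $k_\e*\chi_E$ is $C^1$, so symmetry and the divergence theorem give
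\[
D_\e=2\int_E\Div\big((k_\e*\chi_E)X\big)\,dx=2\int_{\pa^*E}(k_\e*\chi_E)\,X\cdot\nu_E\,d\Hn.
\]
Letting $\e\to0$, we get \eqref{eqn:dV} by dominated convergence.

\medskip
\noindent{\it Minimizers are critical.}
If $X$ is admissible, then $|\Phi_t(E)|=|E|+O(t^2)$. So $r_t\Phi_t(E)$ has the same volume as $E$ for some $r_t=1+O(t^2)$, and its energy is $\Ef(E)+t\,\delta\Ef(E)[X]+o(t)$. If $E$ is a minimizer, this forces $\delta\Ef(E)[X]=0$.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BCT} M. Bonacini, R. Cristoferi, and I. Topaloglu, \emph{Minimality of polytopes in a nonlocal anisotropic isoperimetric problem}, Nonlinear Anal. \textbf{205} (2021); arXiv:2004.03628.

\bibitem{Brock} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.

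\bibitem{BF} D. Bucur and I. Fragal\`a, \emph{Alexandrov theorem for general nonlocal curvatures: the geometric impact of the kernel}, arXiv:2202.03180.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{CCF} M. Chleb\'{\i}k, A. Cianchi, and N. Fusco, \emph{The perimeter inequality under Steiner symmetrization: cases of equality}, Ann. of Math. (2) \textbf{162} (2005), 525--555.

\bibitem{CNT} R. Choksi, R. Neumayer, and I. Topaloglu, \emph{Anisotropic liquid drop models}, Adv. Calc. Var. \textbf{15} (2022), 109--131; arXiv:1810.08304.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

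\bibitem{FM} A. Figalli and F. Maggi, \emph{On the shape of liquid drops and crystals in the small mass regime}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 143--207.

\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Strong stability for the Wulff inequality with a crystalline norm}, Comm. Pure Appl. Math. \textbf{75} (2022), 422--446.

\bibitem{Fraenkel} L. E. Fraenkel, \emph{An Introduction to Maximum Principles and Symmetry in Elliptic Problems}, Cambridge University Press, 2000.

\bibitem{Gamow} G. Gamow, \emph{Mass defect curve and nuclear constitution}, Proc. R. Soc. Lond. A \textbf{126} (1930), 632--644.

\bibitem{Ghomi} M. Ghomi, \emph{Mean curvatures and symmetry of convex hypersurfaces}, arXiv:2608.28410.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi, and Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. \textbf{170} (2021), 2957--3038; arXiv:1908.01722.

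\bibitem{HLMG} Y. He, H. Li, H. Ma, and J. Ge, \emph{Compact embedded hypersurfaces with constant higher order anisotropic mean curvatures}, Indiana Univ. Math. J. \textbf{58} (2009), 853--868.

\bibitem{Kloeckner} B. Kloeckner, \emph{Sharp quantitative isoperimetric inequalities in the $L^1$ Minkowski plane}, arXiv:0907.4945.

\bibitem{KM} H. Kn\"upfer and C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.

\bibitem{LYY} Y. Y. Li, X. Yan, and Y. Yao, \emph{Symmetry of hypersurfaces with ordered mean curvature in one direction}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{LuZhu} G. Lu and J. Zhu, \emph{An overdetermined problem in Riesz-potential and fractional Laplacian}, Nonlinear Anal. \textbf{75} (2012), 3036--3048.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

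\bibitem{Reichel} W. Reichel, \emph{Characterization of balls by Riesz-potentials}, Ann. Mat. Pura Appl. \textbf{188} (2009), 235--245.

\end{thebibliography}

\end{document}
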